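# Communication Complexity of Collision without a Lifting Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the two-party Collision problem, the bits of each of $N$ numbers are divided evenly between Alice and Bob, who must tell whether their list is 1-to-1 or 2-to-1. Göös and Jain (RANDOM 2022) proved an $\Omega(N^{1/12})$ randomised and quantum lower bound by combining the approximate degree of Collision, a lifting theorem, and a reduction through regular gadgets. We give a short direct proof of the stronger bound $\Omega(N^{1/8})$. It quotes no lower bound in any model, and its deepest ingredient is Markov's inequality for polynomials. Adding a theorem of Paturi raises the bound to $\Omega(N^{1/6})$, which is optimal for quantum protocols up to a logarithmic factor.

## 1 Introduction

**Collision problem.** Call a list *1–1* if its entries are distinct, and *2–1* if each value that occurs in it occurs exactly twice. Telling these cases apart is a basic problem of quantum query complexity, where lists of length $m$ require $\Theta(m^{1/3})$ queries [BHT98, Aar02, AS04, Kut05, Amb05].

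Göös and Jain [GJ22] introduced the communication version $\mathrm{BiCol}_N$, for $N=2^n$ with $n$ even. Alice receives $x\in(\{0,1\}^{n/2})^N$ and Bob receives $y\in(\{0,1\}^{n/2})^N$. They must output

- $0$ if the list of pairs $(x_1,y_1),\dots,(x_N,y_N)$ is 1–1;
- $1$ if this list is 2–1.

On other inputs any output is allowed.

**Upper bounds.** Unless each half-number occurs exactly $\sqrt N$ times in $x$, Alice already knows that the answer is $1$. So it suffices to solve Collision on the $\sqrt N$ positions where she holds $0^{n/2}$. Random sampling does this with $O(N^{1/4}\log N)$ bits [GJ22]. Alternatively, Alice can run the algorithm of [BHT98] while Bob answers its queries, as in [BCW98]. This takes $O(N^{1/6}\log N)$ qubits.

**Lower bound.** The main theorem of [GJ22] is that randomised and quantum protocols for $\mathrm{BiCol}_N$ need $\Omega(N^{1/12})$ communication. We give a simpler proof, which also improves the exponent.

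**Theorem 1.** *Every bounded-error randomised or quantum protocol for $\mathrm{BiCol}_N$ has cost $\Omega(N^{1/8})$, even with shared entanglement.*

The proof occupies Sections 2 and 3. Section 4, which is not needed for Theorem 1, sharpens one lemma so as to match the quantum upper bound up to its logarithmic factor.

**Theorem 2.** *The bound in Theorem 1 can be improved to $\Omega(N^{1/6})$.*

### 1.1 Application

**Bit-pigeonhole principle.** In the search problem $\mathrm{BiPHP}^{2N}_N$, the players hold the halves of $2N$ numbers of $n$ bits each and must find two equal numbers. Göös and Jain reduce $\mathrm{BiCol}_N$ to this problem, so through their reduction our bounds apply to it too.

**Lower bounds.** For collision finding, Yang and Zhang [YZ24] proved a randomised $\tilde\Omega(N^{1/4})$ bound by a density-increment argument. Gao, Liu, Yang and Zhang [GLYZ26] proved an $\Omega(N^{1/4})$ bound for one-way quantum protocols. Neither result covers interactive quantum protocols, for which we know of no earlier improvement on [GJ22].

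### 1.2 Techniques

The proof in [GJ22] starts from the $\Omega(m^{1/3})$ approximate degree of Collision. It transfers this bound to communication by Sherstov's pattern matrix theorem [She11], with one gadget for each *bit* of each number. It then shows that the gadget carries a regular group action, and unfolds the orbits into an instance of length $N=m^4$.

We instead encode each *whole number* as a difference modulo $2m$, taken up to a reflection, so that $N=4m^2$. A cheap protocol gives a function of these differences with small Fourier $\ell_1$-norm. Random reflections shrink a character in every coordinate on which it depends. For some values the shrinkage is negligible. But Collision lets us rename the values at random, and for a random value we gain a constant factor. Hence the characters of large support can be discarded, and what remains is a low-degree polynomial in the multiplicities of the values. This replaces the lifting theorem. Since the blow-up is only quadratic, a crude application of Markov's inequality can then replace the tight degree bound.

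Several ingredients are borrowed.

- Listing all shifts of a pair is the idea of Itsykson and Riazanov [IR21, §6] that [GJ22] generalises. Modulo 4, our encoding is the gadget of [GJ22] up to relabelling.
- Lemma 3 is standard. It rests on the factorisation of protocols in [Yao93, Kre95, Raz03, LS09].
- Discarding exponentially damped terms to obtain a polynomial goes back to Razborov [Raz03]. Huang and Ye [HY26] use it for permutation-invariant problems over a fixed alphabet.
- Lemma 5 is Aaronson's two-variable argument [Aar02], run on the inputs of Shi and Kutin [AS04, Kut05]. Polynomials in the multiplicities appear in [Amb05]. Section 4 follows [Kut05].

Our contribution is Theorem 6, which passes directly from a protocol to a polynomial.

## 2 Protocols and Fourier coefficients

We use the usual quantum model. The players share a state $\psi$ that does not depend on the inputs, apply local unitaries, and send $c$ qubits according to a fixed schedule. Then one of them measures the output, which must be correct with probability at least $2/3$ on promised inputs. Public-coin protocols are a special case, at the price of a factor 2 for fixing the schedule. The acceptance probability is defined on all inputs, including those outside the promise.

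Let $\omega=e^{2\pi\mathrm i/q}$. The characters of $\mathbb Z_q^m$ are $\chi_\alpha(w)=\omega^{\sum_i\alpha_iw_i}$ for $\alpha\in\mathbb Z_q^m$. We write $|\alpha|$ for the number of nonzero coordinates of $\alpha$.

**Lemma 3.** *Let a protocol of cost $c$ accept $(a,b)\in\mathbb Z_q^m\times\mathbb Z_q^m$ with probability $P(a,b)$. Put $p(w)=\mathbb E_a\,P(a,a+w)$, with $a$ uniform. Then $p=\sum_\alpha\hat p(\alpha)\chi_\alpha$ satisfies $\sum_\alpha|\hat p(\alpha)|\le4^c$.*

*Proof.* Sending a qubit is the operator $\langle0|\otimes|0\rangle+\langle1|\otimes|1\rangle$, with the bras on the sender's side and the kets on the receiver's. So the accepting part of the final state is $\sum_{\tau\in\{0,1\}^c}(A_\tau\otimes B_\tau)\psi$, where $A_\tau$ depends only on $a$, $B_\tau$ depends only on $b$, and both have operator norm at most 1. Its squared length is

$$P(a,b)=\sum_{\sigma,\tau}\big\langle(A_\tau^*A_\sigma\otimes I)\psi,\ (I\otimes B_\sigma^*B_\tau)\psi\big\rangle=\langle u(a),u'(b)\rangle .$$

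Here $u(a)$ and $u'(b)$ are each a concatenation of $4^c$ vectors of length at most 1. Expand $u=\sum_\alpha u_\alpha\chi_\alpha$ and $u'=\sum_\alpha u'_\alpha\chi_\alpha$. Orthogonality of characters gives $\hat p(\alpha)=\langle u_\alpha,u'_\alpha\rangle$. By Cauchy–Schwarz and Parseval,

$$\sum_\alpha|\hat p(\alpha)|\le\big(\mathbb E_a\|u(a)\|^2\cdot\mathbb E_b\|u'(b)\|^2\big)^{1/2}\le4^c.\qquad\blacksquare$$

We also use two textbook facts about real polynomials of degree at most $d$.

- *Markov's inequality* [Che66]. If $|f|\le M$ on an interval of length $\ell$, then $|f'|\le2d^2M/\ell$ on that interval.
- *Power sums.* A symmetric polynomial in variables $k_v$ is a linear combination of products of power sums $\sum_vk_v^j$, $j\ge1$, where the exponents $j$ in each product add up to at most $d$.

## 3 Lower bound for bipartite collision

We now prove Theorem 1. Let $N$ be large, and put $q=\sqrt N$, $m=q/2$ and $V=\{0,\dots,m-1\}$. The *histogram* of a list $z\in V^m$ is the vector $k=(k_v)_{v\in V}$, where $k_v$ counts the occurrences of $v$ in $z$.

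**Definition 4 (Separator).** For an integer $d\ge1$, a *$d$-separator* is a real symmetric polynomial $G(k)$ of degree at most $d$ such that

1. $|G(k)|\le2$ for every histogram $k$ with $\max_vk_v\le m/(20d)$;
2. $G(2,\dots,2,0,\dots,0)-G(1,\dots,1)\ge1/6$, where the first vector has $m/2$ twos.

**Lemma 5.** *If a $d$-separator exists, then $d>m^{1/4}/10$.*

*Proof.* Suppose that $d^2\le\sqrt m/100$. For an integer $g\ge1$ and a multiple $t\in[0,m]$ of $g$, consider the histogram with $t/g$ entries equal to $g$, another $m-t$ entries equal to $1$, and zeros elsewhere. Its $j$-th power sum is $tg^{j-1}+m-t$. So on these histograms the separator agrees with a polynomial $Q(t,g)$ of degree at most $d$.

Let $M$ be the maximum of $|Q|$ on the real rectangle $[0,m]\times[1,1+\sqrt m]$. On this rectangle, Markov's inequality gives

$$|\partial_gQ|\le\frac M{50},\qquad|\partial_tQ|\le\frac M{50\sqrt m}.$$

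Start at a point where $|Q|=M$. Round $g$ down to an integer, and then round $t$ down to a multiple of that integer. The coordinates move by at most $1$ and $2\sqrt m$ respectively, so $Q$ changes by at most $3M/50$. The new point describes a histogram with entries at most $2\sqrt m\le m/(20d)$, so $|Q|\le2$ there. Thus $M\le2+3M/50$, which gives $M\le3$. But then $Q(m,2)-Q(m,1)\le3/50<1/6$, contradicting condition 2. $\blacksquare$

It remains to turn a protocol into a separator. Together with Lemma 5, the next theorem gives $7c+12>\min\{m/40,\ m^{1/4}/10\}$. Since $m=\sqrt N/2$, this proves Theorem 1.

**Theorem 6.** *Suppose $\mathrm{BiCol}_N$ has a protocol of cost $c$, and let $d=7c+12$. If $d\le m/40$, then a $d$-separator exists.*

*Proof.* Identify half-numbers with elements of $\mathbb Z_q$, and define the *reflection* of $v\in\mathbb Z_q$ by $\bar v=-1-v$. The $m$ sets $\{v,\bar v\}$ with $v\in V$ partition $\mathbb Z_q$.

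Given $a\in\mathbb Z_q^m$ for Alice and $b\in\mathbb Z_q^m$ for Bob, the players form the list of $2mq=N$ pairs

$$(a_i+s,\ b_i+s)\quad\text{and}\quad(-a_i+s,\ \bar b_i+s),\qquad1\le i\le m,\quad s\in\mathbb Z_q .$$

Alice knows the first components and Bob knows the second, so they can run the protocol on this list. Let $P(a,b)$ be its acceptance probability, and let $p$ be as in Lemma 3.

Write $w=b-a$, and define $z\in V^m$ by $w_i\in\{z_i,\bar z_i\}$. Index $i$ contributes, once each, exactly the pairs whose second component minus the first is $z_i$ or $\bar z_i$. Hence the list is 1–1 if $z$ is 1–1, and 2–1 if $z$ is 2–1. So $p(w)\le1/3$ in the first case and $p(w)\ge2/3$ in the second.

Now, given a histogram $k$, sample $w$ as follows.

- Take a list with histogram $k$ and shuffle it uniformly at random.
- Rename its values by a uniformly random permutation of $V$, and call the result $z$.
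- Independently for each $i$, let $w_i$ be $z_i$ or $\bar z_i$ with equal probability.

Write $\mathbb E_k$ for expectation in this experiment, and put $F(k)=\mathbb E_k\,p(w)$. Then

$$0\le F(k)\le1,\qquad F(2,\dots,2,0,\dots,0)-F(1,\dots,1)\ge1/3.\tag{1}$$

**Claim 7.** *For every $\alpha\in\mathbb Z_q^m$:*

*(i) If $|\alpha|\le d$, then $\mathbb E_k\,\chi_\alpha(w)$ is a symmetric polynomial in $k$ of degree at most $d$.*

*(ii) If $|\alpha|>d$ and $\max_vk_v\le m/(20d)$, then $|\mathbb E_k\,\chi_\alpha(w)|\le0.8^d$.*

*Proof.* Let $\varphi_\beta(v)=(\omega^{\beta v}+\omega^{\beta\bar v})/2$. Averaging over the reflections gives

$$\mathbb E_k\,\chi_\alpha(w)=\mathbb E_k\prod_{i:\,\alpha_i\ne0}\varphi_{\alpha_i}(z_i).\tag{2}$$

(i) The product depends on $r=|\alpha|$ positions of $z$. Before renaming, the probability that these positions carry prescribed values, with $v$ prescribed $r_v$ times, is

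$$\frac{\prod_vk_v(k_v-1)\cdots(k_v-r_v+1)}{m(m-1)\cdots(m-r+1)}.$$

This is a polynomial of degree $r$ in $k$. So without renaming, (2) would be a polynomial of degree at most $d$. Renaming averages that polynomial over all permutations of its variables, which makes it symmetric.

(ii) Let $\beta\ne0$ in $\mathbb Z_q$. We have $|\varphi_\beta(v)|^2=\frac12+\frac12\operatorname{Re}\omega^{\beta(2v+1)}$. Since $\omega^2$ is a primitive $m$-th root of unity, the average of $\omega^{\beta(2v+1)}$ over $v\in V$ is $0$, unless $\beta=m$, when it is $-1$. By Cauchy–Schwarz,

$$\frac1m\sum_{v\in V}|\varphi_\beta(v)|\le\frac1{\sqrt2}<0.71.\tag{3}$$

All factors in (2) have modulus at most 1, so it suffices to bound the expected product of the moduli of $d$ of them. Reveal the corresponding entries of $z$ one at a time, and condition on the first $j<d$ of these. Note that $j\le j\max_vk_v\le m/20$.

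Of the $m-j\ge19m/20$ remaining entries, at most $j\max_vk_v\le m/20$ carry a value already seen. So the next entry repeats a value with probability at most $1/19$. If it does not, then by the random renaming it is uniform over the unseen values, of which there are at least $19m/20$. By (3), the conditional expectation of the modulus of the next factor is therefore at most

$$\frac1{19}+\frac{20}{19}\cdot0.71=0.8 .$$

Multiplying these $d$ bounds proves (ii). $\square$

Finally, define

$$G(k)=\operatorname{Re}\sum_{|\alpha|\le d}\hat p(\alpha)\,\mathbb E_k\,\chi_\alpha(w).$$

By (i), this is a real symmetric polynomial of degree at most $d$. By (ii) and Lemma 3, every histogram with $\max_vk_v\le m/(20d)$ satisfies

$$|F(k)-G(k)|\le4^c\cdot0.8^{7c+12}\le1/12,$$

because $0.8^7<1/4$ and $0.8^{12}<1/12$. As $m/(20d)\ge2$, this covers the 1–1 and 2–1 histograms. So (1) shows that $G$ is a $d$-separator. $\blacksquare$

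## 4 Near-optimal bound for quantum protocols

Theorem 2 follows from Theorem 6 once Lemma 5 is replaced by Lemma 9 below. We use Kutin's argument, which relies on the following result of Paturi [Pat92], in the form stated in [Kut05].

**Theorem 8 (Paturi).** *Let $f$ be a real polynomial of degree at most $d$ with $|f(i)|\le2$ for $i=0,1,\dots,r$. If $|f(\xi)-f(\lfloor\xi\rfloor)|\ge1$ for some real $\xi\in[0,r]$, then $d=\Omega\big(\sqrt{(\xi+1)(r-\xi+1)}\big)$.*

**Lemma 9.** *If a $d$-separator exists, then $d=\Omega(m^{1/3})$.*

*Proof.* Suppose that $d^3\le\delta m$ for a sufficiently small constant $\delta>0$. Consider histograms with $t/g$ entries equal to $g$, another $(m-t)/h$ entries equal to $h$, and zeros elsewhere. Their power sums are $tg^{j-1}+(m-t)h^{j-1}$, so on them the separator agrees with a polynomial $Q(t,g,h)$ of degree at most $d$.

Since $4\mid m$, condition 2 gives $Q(\frac m2,2,2)-Q(\frac m2,1,1)\ge1/6$, and symmetry gives $Q(\frac m2,1,2)=Q(\frac m2,2,1)$. Hence we can fix $h\in\{1,2\}$ such that $R(g)=Q(\frac m2,g,h)$ satisfies $R(2)-R(1)\ge1/12$.

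Let $g$ be an integer in $[1,1+200d^2]$. For small $\delta$ we have $g,h\le m/(20d)$. So condition 1 bounds $f(i)=Q(2gi,g,h)$ by 2 in absolute value for $i=0,1,\dots,\lfloor m/(2g)\rfloor$. If $|R(g)|=|f(m/(4g))|$ exceeded 3, Theorem 8 would give $d=\Omega(m/g)=\Omega(m/d^2)$, which is false for small $\delta$. Thus $|R(g)|\le3$.

Let $M$ be the maximum of $|R|$ on the real interval $[1,1+200d^2]$. Markov's inequality gives $|R'|\le M/100$ there. Rounding to an integer shows that $M\le3+M/100$, so $M\le4$. But then $R(2)-R(1)\le1/25$, a contradiction. $\blacksquare$
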